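\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\DA}{\mathrm{DA}}

\begin{document}

\title{Local non-bossiness by counting seats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the student-optimal stable mechanism (DA), a student who changes her report and keeps her school also keeps her schoolmates. Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez proved this property, called \emph{local non-bossiness}, by constructing an improvement cycle in an auxiliary multigraph. We give a short proof that follows one run of the deferred acceptance algorithm and counts the students held by one set of schools at two moments. It uses only the rules of the algorithm. The same count shows that DA is strategy-proof and extends both properties to coalitions of schoolmates.
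\end{abstract}

\maketitle

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley (1962) is a standard way to allocate school seats (Abdulkadiro\u{g}lu and S\"onmez, 2003). The mechanism it defines, $\DA$, is stable and strategy-proof (Dubins and Freedman, 1981; Roth, 1982). It is also \emph{bossy}: a report that makes no difference to the student who submits it may move other students between schools.

Duque-Rosas, Pereyra, and Torres-Mart\'{\i}nez (2024, Theorem 1) discovered that such a report never moves anyone into or out of her own school. They call this property \emph{local non-bossiness}. Their axiomatic characterization of $\DA$ rests on it, as does their stable and strategy-proof mechanism for students who care about their colleagues.

Their proof first treats monotonic transformations of preferences, for which the two outcomes are Pareto ranked. It forms a graph on the students at the affected schools, redirects the edges that would create justified envy, and extracts a cycle from the resulting multigraph. Student optimality implies that someone blocks this cycle, and a further argument shows that it is the student who changed her report. The general case is then reduced to the monotonic one. We know of no other proof in the literature.

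In this note we prove the theorem by the pigeonhole principle. We run the algorithm under one report and mark each school that rejects a student whom it receives under the other report. Counting the students held by the marked schools, once after the last such rejection and once at the end, gives the result. The argument treats all changes of report at once and includes the case of an unassigned student. It needs no graph or cycle, and it does not invoke student optimality, strategy-proofness, or the Rural Hospital Theorem.\\

\noindent\textbf{Related literature.} Non-bossiness goes back to Satterthwaite and Sonnenschein (1981), and Ergin (2002) identified the priority structures under which $\DA$ satisfies it. For an unassigned student, the conclusion of Theorem~\ref{main} also follows from the weak non-bossiness of $\DA$ (Bando and Imamura, 2016).

Our proof borrows from three sources. First, Gale and Shapley (1962) prove student optimality by examining the \emph{first} time a school rejects a student whom some stable matching assigns to it. We track the same kind of rejection. Second, examining the \emph{last} relevant event of the run is the idea behind the classical proof of the Blocking Lemma (Gale and Sotomayor, 1985, who credit the lemma to J.~S.~Hwang; see Roth and Sotomayor, 1990, Lemma 3.5, and Mart\'{\i}nez et al., 2010, for a many-to-one version). This is the closest earlier technique. That lemma implies that a student cannot gain from her own misreport, whereas we need a conclusion about her schoolmates, and we do not use it. Third, in the monotonic case our set $V$ is the node set of the graph of Duque-Rosas et al.\ (2024). The goal of placing the deviating student outside $V$ is theirs, and like them we use the familiar fact that nobody else can have justified envy at the new outcome. What we add is the count of seats.

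Section~\ref{model} fixes notation, Section~\ref{proof} proves the theorem, and Section~\ref{conclusion} concludes. The appendix contains the extension to coalitions and an example.

\section{Model}\label{model}

There are finite sets $N$ of students and $S$ of schools. A school $t$ has $q_t\geq 1$ seats and a strict priority order $\succ_t$ on $N$. A student $i$ reports a strict linear order $P_i$ on $S\cup\{s_0\}$, where $s_0$ stands for being unassigned. We write $R_i$ for the associated weak order, and call the schools ranked above $s_0$ \textbf{admissible}. For a profile $P=(P_i)_{i\in N}$, the reports of the students other than $i$ are denoted by $P_{-i}$, and those of the students outside $C\subseteq N$ by $P_{-C}$.

A \textbf{matching} is a map $\mu:N\to S\cup\{s_0\}$ such that, writing $\mu(s)=\{i\in N:\mu(i)=s\}$, we have $|\mu(t)|\leq q_t$ for every school $t$. Student $h$ has \textbf{justified envy} at $\mu$ if $t\,P_h\,\mu(h)$ and $h\succ_t k$ for some school $t$ and some $k\in\mu(t)$. A \textbf{mechanism} $\Phi$ selects a matching $\Phi(P)$ for every profile $P$. We write $\Phi_i(P)$ for the assignment of student $i$ and $\Phi_s(P)$ for the set of students assigned to $s$.

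\begin{definition}[Duque-Rosas et al., 2024]
A mechanism $\Phi$ is \textbf{locally non-bossy} if, for every profile $P$, student $i$, report $P'_i$, and $s\in S\cup\{s_0\}$,
\[
\Phi_i(P)=\Phi_i(P'_i,P_{-i})=s\quad\Longrightarrow\quad \Phi_s(P)=\Phi_s(P'_i,P_{-i}).
\]
\end{definition}

\section{Local non-bossiness of DA}\label{proof}

The \textbf{student-optimal stable mechanism} $\DA$ selects the outcome of the following procedure.

\begin{quote}\small
\underline{Deferred acceptance.} Initially no school holds anyone. At each step, every student who is not held proposes to her best admissible school that has not rejected her, if there is one. Each school $t$ then considers its new proposers together with the students it holds. It keeps the $q_t$ with highest priority (all of them, if there are fewer) and rejects the rest. When no proposal is made, the procedure stops: each held student is assigned to the school that holds her, and the others to $s_0$.
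\end{quote}

A student goes down her list of admissible schools and moves only when rejected. A school rejects only when it is over capacity, and replaces students only by students of higher priority. This gives two facts.

\begin{itemize}
\item[(F1)] Every alternative that a student prefers to a school currently holding her, or to her final assignment, is a school that has rejected her.
\item[(F2)] If school $t$ rejects student $k$ at some step, then at the end of that step and of every later step it holds exactly $q_t$ students, all with higher priority than $k$.
\end{itemize}

Together, (F1) and (F2) show that under $P$ no student has justified envy at $\DA(P)$. We use nothing else about the mechanism.

\begin{theorem}[Duque-Rosas et al., 2024]\label{main}
$\DA$ is locally non-bossy.
\end{theorem}

The idea is to find a set $T$ of schools and a set $V$ of students such that $T$ has enough seats for all of $V$. From some step on, these seats are full, and only members of $V$ and the deviating student $i$ can hold them. At that step a member of $V$ has no seat, so $i$ must be an outsider, which means that her school is not in $T$. She therefore ends up outside $T$, and the members of $V$ are left to fill its seats. Hence none of them is her schoolmate under either report.

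\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu=\DA(P)$ and $\mu'=\DA(P'_i,P_{-i})$, with $\mu(i)=\mu'(i)=s$. Suppose that some student $j$ belongs to exactly one of $\mu(s)$ and $\mu'(s)$. Then $j\neq i$, so she reports $P_j$ in both profiles. Exchanging the two profiles if necessary, assume that $\mu'(j)\,P_j\,\mu(j)$.

Run the algorithm at $P$. Call a rejection \emph{critical} if a school $t$ rejects a member of $\mu'(t)$. Let $T$ be the set of schools that make a critical rejection, and let
\[
V=\bigcup_{t\in T}\mu'(t),\qquad Q=\sum_{t\in T}q_t,\qquad\text{so that}\quad |V|\leq Q.
\]
By (F1), $\mu'(j)$ is a school that rejects $j$, so $j\in V$. Let $r$ be the last step at which a critical rejection occurs.

\medskip
\noindent\textbf{Claim.} \emph{At the end of step $r$ and of every later step, the schools in $T$ hold exactly $Q$ students, all of whom belong to $V\cup\{i\}$.}
\medskip

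By then each $t\in T$ has rejected some $k\in\mu'(t)$. By (F2), $t$ is full and any student $h$ it holds satisfies $h\succ_t k$. If $h\neq i$, she has no justified envy at $\mu'$, so $\mu'(h)\,R_h\,t$. Thus either $\mu'(h)=t$ or, by (F1), $\mu'(h)$ is a school that has rejected $h$. In both cases $\mu'(h)\in T$, that is, $h\in V$. This proves the claim.

\medskip
\noindent\emph{First count.} At the end of step $r$, the set $V\cup\{i\}$ contains the $Q$ students held in $T$. It also contains a student who has just been critically rejected and is held nowhere. Since $|V|\leq Q$, it follows that $i\notin V$. As $\mu'(i)=s$, this says that $s\notin T$.

\medskip
\noindent\emph{Second count.} When the algorithm stops, $i$ is assigned to $s\notin T$. So the $Q$ students held in $T$ all belong to $V$, and since $|V|\leq Q$ they are all of $V$. In particular, both $\mu(j)$ and $\mu'(j)$ belong to $T$. But one of them is $s$, a contradiction.
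\end{proof}

The two counts also give other incentive properties of $\DA$, which Duque-Rosas et al.\ (2024) derive by additional arguments.

\begin{remark}
The claim and the conclusion $i\notin V$ require only that $T$ be nonempty; they do not use $\mu(i)=\mu'(i)$. It follows that a student $i$ who changes her assignment keeps none of her schoolmates (Duque-Rosas et al., 2024, Lemma 7). Indeed, suppose that $j\neq i$ satisfies $\mu(j)=\mu(i)\neq\mu'(i)=\mu'(j)$. By symmetry we may assume that $j$ prefers $\mu'$. Then $\mu'(i)=\mu'(j)\in T$ by (F1), contrary to $i\notin V$.
\end{remark}

\begin{remark}
The proof of the claim compares $h$ with $k$ during the run and reuses that comparison at $\mu'$. This is valid because each school follows one fixed priority order. It is the step that fails in Example 8 of Duque-Rosas et al.\ (2024), where $\DA$ is locally bossy although choice functions are substitutable and fill every seat they can.
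\end{remark}

Replacing $i$ by a group of schoolmates gives the next result, which is proved in the appendix.

\begin{corollary}\label{group}
Let $s\in S\cup\{s_0\}$ and $C\subseteq\DA_s(P)$. If $\DA_i(P'_C,P_{-C})\,R_i\,s$ for every $i\in C$, then $\DA_s(P'_C,P_{-C})=\DA_s(P)$.
\end{corollary}

Thus a joint misreport by schoolmates that harms none of them leaves them at the same school with the same colleagues. For $|C|=1$, this includes the strategy-proofness of $\DA$. For general $C$, it gives local group strategy-proofness and local group non-bossiness, which Duque-Rosas et al.\ (2024, Lemmas 1 and 2) deduce from Theorem~\ref{main} and strategy-proofness.

\section{Concluding remarks}\label{conclusion}

Local non-bossiness and strategy-proofness of $\DA$ follow from the same count of seats. This also makes the application to preferences over colleagues self-contained (Duque-Rosas et al., 2024, Theorem 3). Consider a student who cares first about her school, next about her schoolmates, and about nothing else. A profitable misreport would have to give her a weakly better school, and by Corollary~\ref{group} any such report changes neither her school nor her schoolmates.

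\appendix

\section{Omitted proof and an example}

\begin{proof}[Proof of Corollary~\ref{group}]
Let $P'=(P'_C,P_{-C})$, $\mu=\DA(P)$, and $\mu'=\DA(P')$. Define $T$, $V$, and $Q$ from the run at $P$ as in the proof of Theorem~\ref{main}. By (F1), every student who prefers $\mu'$ to $\mu$ under $P$ belongs to $V$.

We first show that $V$ is disjoint from $\mu(s)\cup\mu'(s)$. This is clear if $T$ is empty. Otherwise, let $r$ be the last step with a critical rejection. The students outside $C$ make the same reports in both profiles, so the claim holds, with the same proof, with $V\cup C$ in place of $V\cup\{i\}$. The first count now gives a student $i\in C\setminus V$. She does not prefer $\mu'(i)$ to $\mu(i)=s$, so the hypothesis forces $\mu'(i)=s$, and hence $s\notin T$. When the algorithm stops, all members of $C$ are at $s$, so the second count shows that the students held in $T$ are exactly those of $V$. Both matchings therefore assign every member of $V$ to a school in $T$, and so not to $s$.

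It follows that no student in $\mu(s)\cup\mu'(s)$ prefers $\mu'$ to $\mu$ under $P$. In particular, $C\subseteq\mu'(s)$. The hypothesis of the corollary then holds with $P$ and $P'$ exchanged, so no student in $\mu(s)\cup\mu'(s)$ prefers $\mu$ to $\mu'$ under $P'$. A student in this union who is outside $C$ has the same strict preferences in both profiles, so she has the same assignment in both matchings. Hence $\mu(s)=\mu'(s)$.
\end{proof}

\begin{example}
We carry out the two counts in the market that Duque-Rosas et al.\ (2024, Example 11) use to show that their edge replacement is needed. There are six students and five schools. School $s_1$ has two seats and the others have one. The relevant parts of the preferences and priorities are
\[
\begin{array}{lll}
P_1: s_2,s_1 \qquad & P_2: s_2,s_3,s_5 \qquad & P_3: s_3,s_2,s_4\\
P_4: s_4,s_3 & P_5: s_5,s_2 & P_6: s_1\\[4pt]
\succ_{s_1}: 6,1 & \succ_{s_2}: 5,1,3,2 & \succ_{s_3}: 4,2,3\\
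\succ_{s_4}: 3,4 & \succ_{s_5}: 2,5. &
\end{array}
\]
If student $1$ instead ranks $s_1$ first, everyone gets her first choice: $\mu'(k)=s_k$ for $k\leq 5$ and $\mu'(6)=s_1$. The run at $P$ makes the following rejections, with the critical ones starred:
\[
\begin{array}{l|ccccccc}
\text{step} & 1&2&3&4&5&6&7\\ \hline
\text{school} & s_2&s_3&s_2&s_4&s_3&s_5&s_2\\
\text{rejected student} & 2^*&3^*&3&4^*&2&5^*&1
\end{array}
\]
Thus $T=\{s_2,s_3,s_4,s_5\}$, $V=\{2,3,4,5\}$, $Q=4$, and $r=6$. After step $6$, student $5$ has no seat, and the schools in $T$ hold $2$, $3$, $4$, and the outsider $1$. At the end they hold exactly $V$, and $\mu(s_1)=\mu'(s_1)=\{1,6\}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93, 729--747.

\bibitem{BI} Bando, K., and K. Imamura (2016). A necessary and sufficient condition for weak Maskin monotonicity in an allocation problem with indivisible goods. \emph{Social Choice and Welfare} 47, 589--606.

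\bibitem{DF} Dubins, L. E., and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.

\bibitem{DPT} Duque-Rosas, E., J. S. Pereyra, and J. P. Torres-Mart\'{\i}nez (2024). Local non-bossiness. arXiv:2406.01398. Numbering refers to the revised version with this title.

\bibitem{E} Ergin, H. (2002). Efficient resource allocation on the basis of priorities. \emph{Econometrica} 70, 2489--2497.

\bibitem{GS} Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

\bibitem{GSo} Gale, D., and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 223--232.

\bibitem{MMNO} Mart\'{\i}nez, R., J. Mass\'o, A. Neme, and J. Oviedo (2010). The Blocking Lemma for a many-to-one matching model. \emph{Journal of Mathematical Economics} 46, 937--949.

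\bibitem{R} Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.

\bibitem{RS} Roth, A. E., and M. Sotomayor (1990). \emph{Two-Sided Matching: A Study in Game-Theoretic Modeling and Analysis}. Cambridge University Press.

\bibitem{SS} Satterthwaite, M. A., and H. Sonnenschein (1981). Strategy-proof allocation mechanisms at differentiable points. \emph{Review of Economic Studies} 48, 587--597.

\end{thebibliography}

\end{document}
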